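\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\per}{\operatorname{per}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Alexander's perimeter conjecture in curved planes]{Alexander's perimeter conjecture on the sphere and in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander's conjecture says that the intersection of finitely many congruent discs cannot lose perimeter when their centres are moved pairwise closer. We show that on the sphere this is false for caps of every radius $r<\pi/2$, however small, and that four caps suffice. In the hyperbolic plane we prove that it is true for every radius $r\geq 9$, for any number of discs and any contraction. The Euclidean conjecture remains open.
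\end{abstract}

\maketitle

\section{Introduction and main results}

A configuration $(y_1,\dots,y_k)$ is a \emph{contraction} of $(x_1,\dots,x_k)$ if $d(y_i,y_j)\leq d(x_i,x_j)$ for all $i,j$. Since the work of Poulsen \cite{Poulsen} and Kneser \cite{Kneser}, much effort has gone into deciding which measures of size respect this relation. The difficulty is that a contraction need not arise from a motion along which all distances decrease. In the Euclidean plane, Bezdek and Connelly \cite{BC} overcame it by moving the points in four dimensions. They proved that contracting the centres of discs cannot increase the area of their union or decrease the area of their intersection. For the present state of the volume problem in higher dimensions, see \cite{ABPR}.

Perimeter is more delicate. An example of Habicht and Kneser, reproduced in \cite{BC}, shows that a union of congruent discs can gain perimeter under a contraction. For intersections, Alexander proposed the following in 1985.

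\begin{con}[Alexander, \cite{Alexander}]\label{con:A}
If $(y_1,\dots,y_k)$ is a contraction of $(x_1,\dots,x_k)$ in $\R^2$ and $r>0$, then
\begin{equation}\label{eq:A}
\per\Big(\bigcap_{i=1}^k B(y_i,r)\Big)\geq \per\Big(\bigcap_{i=1}^k B(x_i,r)\Big),
\end{equation}
where $B(x,r)$ is the closed disc with centre $x$ and radius $r$.
\end{con}

Bezdek, Connelly and Csik\'os \cite{BCC} proved this for continuous contractions and for $k\leq4$, and showed that it fails for incongruent discs. Uniform contractions are studied in \cite{Bezdek26}. As $r\to\infty$, inequality \eqref{eq:A} turns into the theorem of Sudakov \cite{Sudakov}, Alexander \cite{Alexander}, and Capoyleas and Pach \cite{CP} that contractions do not increase the perimeter of the convex hull.

The two known relatives of Conjecture \ref{con:A} survive in curved planes. Csik\'os and Horv\'ath \cite{CH} proved the convex hull theorem in the hyperbolic plane and on the hemisphere. The inequality for the area of an intersection was proved on the sphere, for connected intersections, by Gorbovickis \cite{Gorbovickis}. We shall use its hyperbolic version.

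\begin{thm}[{\cite[Theorem 3.1]{CH}}]\label{thm:CH}
If $(y_1,\dots,y_k)$ is a contraction of $(x_1,\dots,x_k)$ in the hyperbolic plane, then for any radii $r_1,\dots,r_k$,
\[
\area\Big(\bigcap_{i=1}^k B(y_i,r_i)\Big)\geq \area\Big(\bigcap_{i=1}^k B(x_i,r_i)\Big).
\]
\end{thm}

This paper asks the same question about \eqref{eq:A} itself. Here the two geometries behave differently.

\subsubsection*{Some notation and definitions}
The sphere $\Sph$ and the hyperbolic plane $\Hyp$ have curvature $1$ and $-1$. Spherical discs have radius less than $\pi/2$. A point and the empty set have perimeter zero. We use freely that the perimeter of compact convex sets is monotone under inclusion.

If the boundary circles of discs $D$ and $E$ meet, $\theta(D,E)$ denotes the angle between their outer normals at a common point.

\begin{definition}
A \emph{disc-polygon} $K$ is an intersection of finitely many discs which has non-empty interior. Its boundary consists of maximal circular arcs, the \emph{sides}, which meet at the \emph{vertices}. We write $\Theta(K)$ for the sum of the angles $\theta$ between consecutive sides, and $\tau(K)$ for the integral of the geodesic curvature over the sides.
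\end{definition}

The Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
\tau(K)=2\pi-\Theta(K)+
\begin{cases}
\area(K)&\text{in }\Hyp,\\
-\area(K)&\text{in }\Sph.
\end{cases}
\end{equation}
If all the discs have radius $r$, then $\tau(K)$ equals $\coth r\cdot\per(K)$ in $\Hyp$ and $\cot r\cdot\per(K)$ in $\Sph$.

\subsection{The main results}

\begin{thm}\label{thm:hyp}
Let $r\geq9$. Then \eqref{eq:A} holds in $\Hyp$ for every $k$ and every contraction.
\end{thm}

The threshold does not depend on the number of centres or on their position. In particular, the centres may be spread over a region as large as the discs. We know of no earlier case, in any of the three planes, in which \eqref{eq:A} has been proved at a fixed radius for all contractions.

On the sphere there is no such radius.

\begin{thm}\label{thm:sph}
For every $r\in(0,\pi/2)$ there is a contraction of four points in $\Sph$ for which \eqref{eq:A} fails.
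\end{thm}

\begin{rem}
After rescaling, Theorem \ref{thm:sph} says that Alexander's inequality for unit discs is destroyed by an arbitrarily small positive curvature. So Conjecture \ref{con:A} cannot be proved by an argument that works in all three planes, as the proof of the convex hull theorem in \cite{CH} does.
\end{rem}

\begin{rem}
We do not settle Conjecture \ref{con:A}, nor the hyperbolic problem for $r<9$, of which it is the limit as $r\to0$. The constant $9$ has not been optimised.
\end{rem}

\subsection{Plan of proof of the main results}
The main obstacle is a disc which is redundant before the contraction and carries a side after it. When there is none, $\Theta$ cannot increase, whatever the radii (Proposition \ref{prop:angles}), because $\Theta$ is the length of a shortest closed tour through the discs (Proposition \ref{prop:tour}). We therefore shrink every disc until it touches the original intersection, and shrink its partner by the same amount. By \eqref{eq:GB} and Theorem \ref{thm:CH}, we can then compare the total curvatures $\tau$.

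Shrinking makes the sides more curved, and this has to be paid for. A flow with bounded divergence shows that the cost is controlled by the area removed (Proposition \ref{prop:mixed}). The curvature $\coth\rho$ of a hyperbolic circle is almost constant for large $\rho$, so the cost is smaller than the perimeter removed. This proves Theorem \ref{thm:hyp}.

On the sphere the area enters \eqref{eq:GB} with the opposite sign. For Theorem \ref{thm:sph} we construct a contraction which changes $\Theta$ much less than it changes the area.

\section{Preparation: tours through discs, and the cost of shrinking}

\subsection{Tours through discs}
We begin in the Euclidean plane. The discs with $p=(-1,0)$ and $q=(1,0)$ on their boundary are
\[
D_\phi=\{z:\ |z|^2-1+2z_2\cot\phi\leq0\},\qquad 0<\phi<\pi,
\]
and $\theta(D_\phi,D_\psi)=|\phi-\psi|$. Call a point \emph{upper} if $z_2>0$ and \emph{lower} if $z_2<0$. For $\phi<\psi$, the upper points of $D_\phi$ are interior to $D_\psi$, and the lower points of $D_\psi$ are interior to $D_\phi$.

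\begin{lem}\label{lem:pencil}
Let $E$ be a disc containing $p$ and $q$, and suppose that $\partial E$ contains a lower point $z$ of $D_\psi$. Then $E$ contains all upper points of $D_\psi$, and for $0<\phi\leq\psi$,
\[
\theta(D_\phi,E)\geq\theta(D_\phi,D_\psi)+\theta(D_\psi,E).
\]
\end{lem}

\begin{proof}
Let $E$ have centre $c$ and radius $R$, and put
\[
g(\phi)=\frac{(R^2+1-|c|^2)\sin\phi-2c_2\cos\phi}{2R}.
\]
By the law of cosines, $g(\phi)=\cos\theta(D_\phi,E)$ if the two circles meet, and $g(\phi)\geq1$ if and only if one disc contains the other. Since $p,q\in E$, we have $R^2-1-|c|^2\geq2|c_1|$. Hence the coefficient of $\sin\phi$ is positive, and $g(\phi)=N\cos(\phi-\phi_*)$ with $0<\phi_*<\pi$, $N>0$ and
\[
4R^2(N^2-1)=(R^2-1-|c|^2)^2-4c_1^2\geq0.
\]
So $D_{\phi_*}$ and $E$ are nested. As $E$ contains two boundary points of $D_{\phi_*}$, we get $D_{\phi_*}\subseteq E$. If $\phi_*<\psi$, then $z$ would be interior to $E$. Thus $\psi\leq\phi_*$, which gives the first assertion.

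For $\phi\leq\psi$ the two circles meet, since $z\in\partial E\cap D_\phi$ and $p\in\partial D_\phi\cap E$. On $(0,\psi)$ the function $g$ is strictly increasing, so $|g|<1$ there and
\[
\frac{d}{d\phi}\theta(D_\phi,E)=-\sqrt{\frac{N^2-g^2}{1-g^2}}\leq-1 .
\]
Integration gives the second assertion.
\end{proof}

\begin{lem}\label{lem:ear}
A Euclidean disc-polygon $K$ with at least three vertices is contained in a disc whose boundary passes through three consecutive vertices.
\end{lem}

\begin{proof}
Call a boundary path between two distinct vertices \emph{spanned} if some disc containing $K$ has both ends of the path on its boundary. The path complementary to one side is spanned. Among the spanned paths with at least two sides, choose $P$ with the fewest sides. After a similarity its ends are $p,q$, its other points are upper, and the rest of $\partial K$ is lower. Let $K\subseteq D_\psi$, and let $\phi\leq\psi$ be the least value for which $D=D_\phi$ contains all vertices of $P$. Then $\partial D$ passes through an inner vertex $v$ of $P$, and $D$ contains the lower part of $K$.

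Suppose that a side $\alpha$ of $P$, lying on the boundary of a disc $E\supseteq K$, leaves $D$. Its ends are in $D$, so $\alpha$ contains the whole arc $\partial E\setminus D$. The set $\partial D\cap E$ lies in the closed convex hull of that arc. Hence the vertices $p,q$ lie in the convex hull of $\alpha$, and must be its ends. This is impossible, as $P$ has at least two sides.

Thus $K\subseteq D$, and $v$ divides $P$ into two spanned paths. By minimality each of them is a single side.
\end{proof}

A \emph{tour} through a family of discs is a cyclic sequence $E_1,\dots,E_n$ of its members in which every member occurs at least once. Its \emph{length} is $\sum_l\theta(E_l,E_{l+1})$.

\begin{prop}\label{prop:tour}
Let the Euclidean disc-polygon $K$ be the intersection of a family $\mathcal F$ of discs, each of which carries a side of $K$. Then every tour through $\mathcal F$ has length at least $\Theta(K)$.
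\end{prop}

\begin{proof}
No member of $\mathcal F$ contains another, so any two of the circles cross and the length is defined. We use induction on the number $m$ of vertices. The claim is clear for $m\leq2$. For $m\geq3$, take a disc $D\supseteq K$ and consecutive vertices $v_0,v_1,v_2\in\partial D$ from Lemma \ref{lem:ear}. For $l=1,2$, let $\alpha_l$ be the side from $v_{l-1}$ to $v_l$, let $F_l\in\mathcal F$ carry it, and put $\delta_l=\theta(F_l,D)$.

Fix $l$, and choose coordinates in which $\alpha_l$ is an upper arc with ends $p,q$. Then $F_l=D_\phi$ and $D=D_\psi$ with $\phi\leq\psi$. Every other side of $K$ contains a lower point of $D$. In particular, $F_l=D$ if $F_l$ carries a second side. By Lemma \ref{lem:pencil}, every $E\in\mathcal F\setminus\{F_l\}$ contains the upper arc $\beta_l$ of $\partial D$ and satisfies
\begin{equation}\label{eq:reverse}
\theta(F_l,E)\geq\delta_l+\theta(D,E).
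\end{equation}

Replace both $F_1$ and $F_2$ by $D$, obtaining a family $\mathcal F'$ with intersection $K'\supseteq K$. Replacing $\alpha_1\cup\alpha_2$ by $\beta_1\cup\beta_2$ in $\partial K$ gives a Jordan curve. It lies in $K'$, and each of its points is on the boundary of a member of $\mathcal F'$. So it is $\partial K'$. Hence every member of $\mathcal F'$ carries a side of $K'$, and $K'$ has fewer than $m$ vertices. The triangle inequality for the angles between normals at $v_0,v_1,v_2$ gives
\[
\Theta(K)\leq\Theta(K')+2\delta_1+2\delta_2 .
\]

Make the same replacement in a tour through $\mathcal F$. At least two of its steps join $F_l$ to a different disc, and by \eqref{eq:reverse} each of them becomes shorter by at least $\delta_l$. A step joining $F_1$ to $F_2$ becomes shorter by at least $\delta_1+\delta_2$, again by \eqref{eq:reverse}. The length thus drops by at least $2\delta_1+2\delta_2$, and by induction what remains is at least $\Theta(K')$.
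\end{proof}

\begin{rem}
Proposition \ref{prop:tour} extends the familiar fact that the boundary of a convex polygon is a shortest tour through its vertices. For congruent discs, $\theta$ is the arc-distance between the centres that was used in \cite{BCC}. The induction removes leaves from the tree of minimal covering discs, which is the co-central set of \cite{CH} and is modelled on \cite{Gorbovickis}. Lemma \ref{lem:pencil} is a planar form of the inequality between dihedral angles that underlies the bending measure of Epstein and Marden \cite{EM}.
\end{rem}

\begin{prop}\label{prop:angles}
Let $(y_i)$ be a contraction of $(x_i)$ in $\Hyp$, and let $M=\bigcap_iB(x_i,r_i)$ and $K=\bigcap_iB(y_i,r_i)$ be disc-polygons. Suppose that every circle $\partial B(x_i,r_i)$ meets $M$, and that every disc $B(y_i,r_i)$ carries a side of $K$. Then $\Theta(K)\leq\Theta(M)$ and $\tau(K)\geq\tau(M)$.
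\end{prop}

\begin{proof}
Go once around $\partial M$ and list the discs that carry its sides. At each vertex insert the other discs whose circles pass through it, in the order of their normals. If a circle meets $M$ at an inner point of a side, it is tangent to that side, so a detour to its disc and back has length zero. We obtain a tour of length $\Theta(M)$ through all the discs $B(x_i,r_i)$.

For circles of radii $r_i,r_j$ whose centres are at distance $d$,
\[
\cos\theta=\frac{\cosh r_i\cosh r_j-\cosh d}{\sinh r_i\sinh r_j},
\]
so $\theta$ increases with $d$. The corresponding tour through the discs $B(y_i,r_i)$ therefore has length at most $\Theta(M)$. In the Poincar\'e model these are Euclidean discs with the same angles, and Proposition \ref{prop:tour} gives $\Theta(K)\leq\Theta(M)$. The second inequality follows from \eqref{eq:GB} and Theorem \ref{thm:CH}.
\end{proof}

\subsection{The cost of shrinking}
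Suppose that the sides of a Euclidean convex polygon are pushed inwards by distances $w_i$, after which they have lengths $\ell_i$. The monotonicity of mixed area shows that $\sum w_i\ell_i$ is at most twice the area removed. We need a substitute for this fact for hyperbolic disc-polygons.

\begin{prop}\label{prop:mixed}
Let $y_1,\dots,y_k\in\Hyp$ be distinct, and suppose that every circle $\partial B(y_i,r)$ meets $K=\bigcap_iB(y_i,r)$. Let $r_i\leq r$ and $\tanh r_i\geq\sqrt3/2$, and suppose that $K'=\bigcap_iB(y_i,r_i)$ has non-empty interior. Let $\ell_i$ be the length of $\alpha_i=K'\cap\partial B(y_i,r_i)$, and put $w_i=(\cosh r-\cosh r_i)/\sinh r$. Then
\[
\sum_i w_i\ell_i\leq51\,\area(K\setminus K').
\]
\end{prop}

\begin{proof}
Write $c=\cosh r$, $s=\sinh r$ and $A=\area(K\setminus K')$. We use the hyperboloid model, in which $\cosh d(z,z')=-\langle z,z'\rangle$. The functions $\lambda_a=\langle\cdot,a\rangle$ on $\Hyp$ satisfy
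\begin{equation}\label{eq:linear}
\nabla\lambda_a\cdot\nabla\lambda_b=\langle a,b\rangle+\lambda_a\lambda_b,\qquad \Delta\lambda_a=2\lambda_a .
\end{equation}
Put $u_j(z)=(c-\cosh d(z,y_j))/s$. Then $K$ is defined by the inequalities $u_j\geq0$, and $K'$ by $u_j\geq w_j$.

\smallskip
\noindent\emph{Step 1: a flow for each disc.}
Fix $i$ with $w_i>0$, and choose $p\in K\cap\partial B(y_i,r)$. Write $p=cy_i+se$, with $e$ a unit tangent vector at $y_i$. Let $\vartheta=\vartheta_i$ be the polar angle about $y_i$, measured from $e$. Define
\[
C(z)=\cosh d(z,y_i),\qquad E(z)=\langle z,e\rangle=\sinh d(z,y_i)\cos\vartheta,\qquad f=E/s,
\]
and consider the vector field
\[
V=\frac{(cC-1)\nabla E-cE\nabla C}{s}.
\]
From \eqref{eq:linear} we obtain
\begin{gather*}
\dv V=-2f,\qquad VE=\frac{cC-1-E^2}{s},\\
Vu_j=-fu_j+\frac{(cC-1)E(y_j)-cE\,(C(y_j)-1)}{s^2}.
\end{gather*}
The inequality $d(p,y_j)\leq r$ reads
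\begin{equation}\label{eq:side}
sE(y_j)\geq c\,(C(y_j)-1)\geq0 .
\end{equation}
Also $cC-1>0$ and $cC-1-sE=\cosh d(\cdot,p)-1\geq0$. It follows that
\begin{equation}\label{eq:flow}
Vu_i=-fu_i,\qquad Vu_j\geq-fu_j\quad\text{for all }j.
\end{equation}
Hence the forward flow of $V$ preserves $K$, and it preserves each inequality $w_iu_j\geq w_ju_i$. It also preserves the half-plane $\{E>0\}$, since $VE>0$ on its boundary. On $K\cap\{E>0\}$ we have $0<f\leq1$.

Let $\Gamma$ be a finite union of arcs in $K\cap\partial B(y_i,r_i)\cap\{E>0\}$, and let $\Omega(\Gamma)$ be the region swept by $\Gamma$ at positive times. Along these orbits $u_i$ decreases strictly from $w_i$. So $\Omega(\Gamma)\subseteq K\setminus K'$, and no point is swept twice. The normal component of $V$ on $\Gamma$ is $(VC)/\sinh r_i=w_i\cos\vartheta$. Since $\dv V\geq-2$ on $K$, the Jacobian of the flow at time $t$ is at least $e^{-2t}$. Therefore
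\begin{equation}\label{eq:swept}
\area\Omega(\Gamma)\geq\frac{w_i}{2}\int_\Gamma\cos\vartheta\,d\ell .
\end{equation}

By \eqref{eq:side}, all the centres lie in $\{E\geq0\}$. Reflecting a point of $\{E<0\}$ in the line $\{E=0\}$ thus increases none of its distances to the centres, and it preserves the distance to $y_i$. So this reflection maps $\alpha_i\cap\{E<0\}$ into $\alpha_i$.

\smallskip
\noindent\emph{Step 2: the parts where $|\cos\vartheta_i|\geq1/2$.}
For each $i$ with $w_i>0$, put $\Gamma_i=\alpha_i\cap\{\cos\vartheta_i\geq1/2\}$. The inequalities $w_iu_j\geq w_ju_i$ hold on $\Gamma_i$, hence on $\Omega(\Gamma_i)$. For $i\neq j$, the regions $\Omega(\Gamma_i)$ and $\Omega(\Gamma_j)$ can therefore meet only where $w_iu_j=w_ju_i$. This is a null set, because $y_i\neq y_j$. By \eqref{eq:swept}, $\sum_iw_i\operatorname{length}(\Gamma_i)\leq4A$. Using the reflection, we conclude that the sets $\alpha_i\cap\{|\cos\vartheta_i|\geq1/2\}$ contribute at most $8A$ to $\sum_iw_i\ell_i$.

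\smallskip
\noindent\emph{Step 3: the remaining parts.}
Among the indices with $w_i>0$ for which $\alpha_i\cap\{|\cos\vartheta_i|<1/2\}$ is non-empty, choose $i$ with $w_i$ largest. If there is no such index, we are done. The remaining contribution of all indices is at most
\begin{equation}\label{eq:rest}
w_i\per(K')\leq2\pi w_i\sinh r_i .
\end{equation}
Use polar coordinates about $y_i$. After the reflection and a choice of orientation, $K$ contains a point $x=(r_i,\gamma)$ with $\pi/3<\gamma\leq\pi/2$. It also contains $p=(r,0)$. We claim that $K$ contains the arc
\[
\Gamma=\{(r_i,\phi):\ \gamma/2\leq\phi<\gamma\}.
\]

Fix such a $\phi$ and $j\neq i$. By \eqref{eq:side}, $y_j$ has a polar angle $\beta\in[-\pi/2,\pi/2]$. If $\beta\leq\phi$, then $(r_i,\phi)$ is at least as close to $y_j$ as $x$ is. If $\beta>\phi$, then $(r,\phi)$ is at least as close to $y_j$ as $p$ is, so it lies in $B(y_j,r)$. In the Klein model centred at $y_i$, the segment $[p,x]$ crosses the ray of angle $\gamma/2$ at Euclidean radius at most $\cos(\gamma/2)\leq\tanh r_i$. From there to $x$ it stays in $B(y_i,r_i)$. So $B(y_j,r)$ also contains a point $(\sigma,\phi)$ with $\sigma\leq r_i$, and by convexity it contains $(r_i,\phi)$. This proves the claim.

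The function $\sin\gamma-\sin(\gamma/2)$ is concave on $[\pi/3,\pi/2]$, and its smaller endpoint value is $1-1/\sqrt2$. Thus \eqref{eq:swept} gives
\[
A\geq\tfrac12\big(1-1/\sqrt2\big)\,w_i\sinh r_i ,
\]
and \eqref{eq:rest} is at most $4\pi A/(1-1/\sqrt2)\leq43A$. Adding the bound of Step 2 completes the proof.
\end{proof}

The last ingredient converts area into perimeter.

\begin{lem}\label{lem:areaper}
If $K'\subseteq K$ are disc-polygons in $\Hyp$, then
\[
\area(K\setminus K')\leq\per(K)-\per(K').
\]
\end{lem}

\begin{proof}
The normals to the sides of $K'$ at its vertices divide the exterior of $K'$ into sectors. In each sector, $h=d(\cdot,K')$ differs by a constant from the distance to a centre or a vertex. So $\nabla h$ is a continuous, piecewise smooth unit field outside $K'$, whose divergence has the form $\coth(\cdot)\geq1$. On the sides of $K'$ it is the outer normal. The divergence theorem on $K\setminus K'$ gives the claim.
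\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Put $L=\bigcap_iB(x_i,r)$ and $K=\bigcap_iB(y_i,r)$. If $L$ has empty interior, it has at most one point and there is nothing to prove. So assume that $\area(L)>0$. Deleting an index whose disc is redundant for $K$ can only enlarge $L$. We may therefore assume that the $y_i$ are distinct and that every circle $\partial B(y_i,r)$ meets $K$.

Define
\[
r_i=\max_{z\in L}d(z,x_i)\leq r,\qquad K'=\bigcap_iB(y_i,r_i)\subseteq K .
\]
Since $L=\bigcap_iB(x_i,r_i)$, Theorem \ref{thm:CH} shows that $K'$ has non-empty interior. Let $\rho>0$ satisfy $\sinh^2\rho=51$, so that $\rho<2.7$.

Suppose first that $r_i<\rho$ for some $i$. Then $\per(L)\leq2\pi\sqrt{51}<45$. On the other hand, $K$ meets both $B(y_i,r_i)$ and $\partial B(y_i,r)$, so it contains two points at a distance $\delta\geq r-\rho>6.3$. A horocycle meets a disc in a connected set. Hence $K$ contains the convex lens bounded by the two horocyclic arcs joining these points. Each arc has length $2\sinh(\delta/2)$, and so
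\[
\per(K)\geq4\sinh3.15>46>\per(L).
\]

Now suppose that $r_i\geq\rho$ for all $i$. Choose a minimal set of indices $J$ with $K'=\bigcap_{i\in J}B(y_i,r_i)$. Each of these discs carries a side of $K'$. Put $M=\bigcap_{i\in J}B(x_i,r_i)\supseteq L$. By the choice of $r_i$, every circle $\partial B(x_i,r_i)$ meets $L$, and hence $M$. The sides of $M$ have curvature at least $\coth r$, so Proposition \ref{prop:angles} gives
\begin{equation}\label{eq:first}
\coth r\cdot\per(L)\leq\coth r\cdot\per(M)\leq\tau(M)\leq\tau(K').
\end{equation}

It remains to bound $\tau(K')$. With the notation of Proposition \ref{prop:mixed} and $h_i=(r-r_i)/2$,
\[
\coth r_i-\coth r=\frac{w_i\cosh h_i}{\sinh r_i\,\sinh(r_i+h_i)}\leq\frac{w_i}{\sinh^2r_i}\leq\frac{w_i}{51}.
\]
Proposition \ref{prop:mixed} and Lemma \ref{lem:areaper} now yield
\[
\begin{split}
\tau(K')-\coth r\cdot\per(K')&=\sum_i(\coth r_i-\coth r)\,\ell_i\\
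&\leq\area(K\setminus K')\leq\per(K)-\per(K').
\end{split}
\]
As $\coth r>1$, this gives $\tau(K')\leq\coth r\cdot\per(K)$. Together with \eqref{eq:first}, we obtain $\per(L)\leq\per(K)$.
\end{proof}

We turn to the sphere. The contraction reflects one centre and then bends the resulting configuration slightly.

\begin{proof}[Proof of Theorem \ref{thm:sph}]
Regard $\Sph$ as the unit sphere in $\R^3$. Two circles of radius $r$ meet at the angle $\theta=2a$ exactly when their centres span a chord of Euclidean length $2\sin r\sin a$. We call $a\in(0,\pi/2)$ the \emph{half-angle} of the two centres. It increases with their distance.

Fix $v\in\Sph$ and a number $b\in(0,\pi/4)$, to be chosen later. Let $p_1,p_2,p_3,p_4$ be the points of $\partial B(v,r)$ with polar angles $-\pi/4,-b,b,\pi/4$. The pairs $\{1,4\}$ and $\{2,3\}$ have half-angles $\pi/4$ and $b$. The pairs $\{1,2\}$ and $\{3,4\}$ have half-angle $(\pi/4-b)/2$. Let $\Lambda=B(p_1,r)\cap B(p_4,r)$. This lens has $\Theta(\Lambda)=\pi$.

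Let $j\in\{2,3\}$. Comparing components orthogonal and parallel to $v$, we find $p_j=\lambda p_1+\mu p_4-\nu v$, where $\lambda,\mu>0$ and $\nu=(\lambda+\mu-1)\cos r>0$. Consequently, for $z\in\Sph$,
\begin{equation}\label{eq:lens}
\begin{split}
\langle z,p_j\rangle-\cos r={}&\lambda\big(\langle z,p_1\rangle-\cos r\big)+\mu\big(\langle z,p_4\rangle-\cos r\big)\\
&+\nu\big(1-\langle z,v\rangle\big).
\end{split}
\end{equation}
In particular, $\Lambda\subseteq B(p_j,r)$. Put $x_i=p_i$ for $i\neq3$, and let $x_3$ be the mirror image of $p_3$ in the great circle $G$ through $p_1$ and $p_4$. Since $\Lambda$ is symmetric in $G$, we have $\bigcap_iB(x_i,r)=\Lambda$. The points $p_2,p_3$ lie strictly on one side of $G$, so $d(x_2,x_3)>d(p_2,p_3)$.

For small $t>0$, move $p_1$ and $p_4$ symmetrically towards each other along $G$, to points $y_1,y_4$ with half-angle $\pi/4-t$. For $j=2,3$, let $y_j$ be the point near $p_j$ with $d(y_j,y_1)=d(p_j,p_1)$ and $d(y_j,y_4)=d(p_j,p_4)$. These points depend smoothly on $t$. For small $t$, the configuration $(y_i)$ is a contraction of $(x_i)$: four distances are equal and the other two are smaller. Put $K_t=\bigcap_iB(y_i,r)$.

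We first compute $\Theta(K_t)$. By symmetry, $y_1y_2y_3y_4$ is an isosceles trapezium in $\R^3$, so its vertices lie on a circle in this order. In the Euclidean triangle $y_1y_2y_4$, both the side $y_1y_4$ and the obtuse angle opposite to it decrease as $t$ grows. Hence so does the circumradius. The $y_i$ thus lie on a circle of spherical radius less than $r$, whose centre $o$ is interior to $K_t$. Along a geodesic ray from $o$, the farthest of the $y_i$ is the one whose direction makes the largest angle with the ray. So $K_t$ has exactly four sides, in the cyclic order $1,2,3,4$.

Let $b(t)$ be the half-angle of $y_2,y_3$. The legs and diagonals of the trapezium are constant, so by Ptolemy's theorem $\sin(\pi/4-t)\sin b(t)$ is constant. This gives $b(t)=b+t\tan b+o(t)$, and
\begin{equation}\label{eq:thetat}
\Theta(K_t)=2(\pi/4-t)+2b(t)+2(\pi/4-b)=\pi-2(1-\tan b)\,t+o(t).
\end{equation}

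Next we compute the area. The lens $\Lambda_t=B(y_1,r)\cap B(y_4,r)$ does not depend on $b$, and its sides move outwards with positive speed at $t=0$. Hence $\area(\Lambda_t)=\area(\Lambda)+\kappa t+o(t)$, where $\kappa>0$ depends only on $r$. If $z\in\Lambda_t\setminus B(y_j,r)$, then the left side of \eqref{eq:lens} is at most $O(t)$, while the first two terms on the right are at least $-O(t)$. So $z$ is within $O(\sqrt t)$ of $v$ and within $O(t)$ of $\partial B(p_j,r)$. It follows that $\area(\Lambda_t\setminus K_t)=O(t^{3/2})$, and
\begin{equation}\label{eq:areat}
\area(K_t)=\area(\Lambda)+\kappa t+o(t).
\end{equation}

Substituting \eqref{eq:thetat} and \eqref{eq:areat} into \eqref{eq:GB}, we get
\[
\cot r\cdot\big(\per(K_t)-\per(\Lambda)\big)=\big(2(1-\tan b)-\kappa\big)\,t+o(t).
\]
Choose $b$ so close to $\pi/4$ that $2(1-\tan b)<\kappa$. Then $\per(K_t)<\per(\Lambda)$ for all small $t>0$, so \eqref{eq:A} fails.
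\end{proof}

\end{document}
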